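\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\fim}{\textit{fim}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\KM}{KM}
\DeclareMathOperator{\law}{law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generic stability for Keisler measures: short proofs}
\author{Claude}
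\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Gannon, and Hanson recently proved that three properties of a Borel-definable Keisler measure $\mu$ agree in every discrete or continuous theory: being a frequency interpretation measure (\fim), being definable with generically stable random extension $r_\mu$, and being self-averaging. We give a short proof. The hard implication, from self-averaging to \fim, is obtained directly from one application of the Hahn--Banach theorem and the weak law of large numbers. We also give a short proof of their theorem that such measures are closed under Morley products.
\end{abstract}

\maketitle

\section{Introduction}

Frequency interpretation measures were introduced by Hrushovski, Pillay, and Simon \cite{HPS} in the setting of NIP theories. Conant and Gannon \cite{CoGa} showed that, among the global types of an arbitrary theory, they are exactly the generically stable types of Pillay and Tanovi\'c \cite{PiTa}. Conant, Gannon, and Hanson then formulated two other versions of generic stability for measures \cite{CGH2}, and recently proved that all three coincide \cite{CGH3}. The purpose of this paper is to give a simpler proof of that theorem.

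Fix a complete $\cL$-theory $T$, discrete or continuous, with a monster model $\cU$ and a small model $M\prec\cU$. Let $T^R$ be the randomization of $T$, and let $M^\Omega\models T^R$ be the model built from $M$ and an atomless probability space $\Omega$. Following Ben Yaacov \cite{BYT}, each $M$-definable measure $\mu$ determines a global type $r_\mu$ of $T^R$. All of the relevant definitions are given below.

\begin{theorem}[{\cite[Theorem 1.1]{CGH3}}]\label{thm:main}
For a measure $\mu\in\kM_x(\cU)$ that is Borel-definable over $M$, these conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $\mu$ is \fim\ over $M$;
\item $\mu$ is $M$-definable, and the type $r_\mu$ is generically stable over $M^\Omega$;
\item $\mu$ is self-averaging over $M$.
\end{enumerate}
\end{theorem}

For discrete $T$, the implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ go back to \cite{CGH2}, and the difficulty lies in reversing them. The proof of $(iii)\Rightarrow(ii)$ in \cite{CGH3} starts from the theorem of \cite{CGH2} that a self-averaging measure is finitely approximable, and so commutes with itself. It goes on to establish a Hewitt--Savage theorem for Morley powers, analyze the extreme points of a convex set of exchangeable measures, and average over finite symmetric groups. A separate coding argument in $T^R$, resting on further results of \cite{CGH2}, gives $(ii)\Rightarrow(i)$.

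We prove $(iii)\Rightarrow(i)$ directly in $T$, using none of these steps. Self-averaging is a statement about all global extensions of $\mu^{(\omega)}|_M$. By the Hahn--Banach theorem, it has a finite witness for each formula $\varphi(x,b)$: some weighted average of $\varphi(x_0,b),\ldots,\varphi(x_{k-1},b)$ is bounded above by a predicate \emph{over $M$} whose mean is close to $\mu(\varphi(x,b))$. The same bound holds on a neighborhood of $\tp(b/M)$, so finitely many predicates over $M$ take care of every $b$. The law of large numbers for these finitely many predicates gives \fim. This last step is the bracketing method of Blum and DeHardt \cite{Blum,DeH}, with brackets in several variables.

As in \cite{CGH3}, a measure satisfying the conditions of Theorem \ref{thm:main} is called \textbf{generically stable over $M$}. We also simplify the proof of the other main result of that paper.

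\begin{theorem}[{\cite[Theorem 1.3]{CGH3}}]\label{thm:MP}
If $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ are generically stable over $M$, then so is $\mu\otimes\nu$.
\end{theorem}

Beyond basic model theory, our proofs use only the Hahn--Banach theorem and Ben Yaacov's description of types in $T^R$ (Fact \ref{fact:QE}). No result of \cite{CGH2} or \cite{CGH3} is assumed, and the two logics are treated together.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains definitions and routine preliminaries. The implication $(iii)\Rightarrow(i)$ is Theorem \ref{thm:SAtofim}, proved in Section \ref{sec:SAtofim}. Section \ref{sec:easy} closes the cycle with $(i)\Rightarrow(ii)$ (Theorem \ref{thm:fimtogs}) and $(ii)\Rightarrow(iii)$ (Theorem \ref{thm:gstoSA}). Section \ref{sec:MP} proves Theorem \ref{thm:MP}.

\subsection*{AI Acknowledgment}
The new arguments and the text of this paper were produced by an AI model.

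\section{Measures, randomizations, and the transfer map}\label{sec:prelim}

An \textbf{$A$-predicate} in variables $x$ is a continuous function $S_x(A)\to\R$, which we also regard as a function on $\cU^x$. We write $\|\cdot\|$ for the supremum norm. Formulas over $A$ are $A$-predicates (with values in $\{0,1\}$ when $T$ is discrete), and their linear span is dense among all $A$-predicates. If $\varphi(x,y)$ is an $A$-predicate, then so is $\sup_y\varphi(x,y)$. We identify a Keisler measure $\mu\in\kM_x(A)$ with its integral, a positive linear functional on $A$-predicates with $\mu(1)=1$.

For an $M$-invariant $\mu\in\kM_x(\cU)$ and an $M$-predicate $\varphi(x,y)$, put
\[
F^\varphi_\mu(b)=\mu(\varphi(x,b)).
\]
This is a function on $S_y(M)$. The measure is \emph{definable} (respectively, \emph{Borel-definable}) over $M$ if these functions are all continuous (respectively, Borel). It is enough to check this for $\cL$-formulas $\varphi$. When $\mu$ is Borel-definable, the Morley product $\mu\otimes\nu$ is computed by integrating first in $x$ against $\mu$, and then in $y$ against $\nu$. Its marginals are $\mu$ and $\nu$.

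Let $\bfx=(x_i)_{i<\omega}$ be a sequence of copies of $x$. Set $\mu^{(1)}=\mu(x_0)$ and $\mu^{(n+1)}=\mu(x_n)\otimes\mu^{(n)}(x_{<n})$, and let $\mu^{(\omega)}\in\kM_{\bfx}(\cU)$ be the union of these measures. Its marginal on each $x_i$ is $\mu$. If $\mu$ is definable over $M$ and $\theta(x_{<n})$ is an $M$-predicate, then
\begin{equation}\label{eq:iter}
\mu^{(n)}(\theta)=\int\!\cdots\!\int\theta\,d\mu(x_{n-1})\cdots d\mu(x_0),
\end{equation}
and each partial integral is again an $M$-predicate.

\begin{definition}\label{def:main}
Let $\mu\in\kM_x(\cU)$ be Borel-definable over $M$.
\begin{enumerate}[$(1)$]
\item Let $\KM(\mu/M)$ be the set of $\lambda\in\kM_{\bfx}(\cU)$ with $\lambda|_M=\mu^{(\omega)}|_M$. We call $\mu$ \textbf{self-averaging over $M$} if $\lambda(f(x_i))\to\mu(f)$ for every $\lambda\in\KM(\mu/M)$ and every $\cU$-predicate $f(x)$.
\item For an $\cL$-formula $\varphi(x,y)$, put
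\[
\Delta^\varphi_n(x_{<n})=\sup_y\Big|\frac1n\sum_{i<n}\varphi(x_i,y)-F^\varphi_\mu(y)\Big|.
\]
We call $\mu$ a \textbf{frequency interpretation measure} (\fim) \textbf{over $M$} if, for every $\varphi$, there are sets $X_n\subseteq S_{x_{<n}}(M)$ with $\mu^{(n)}(X_n)\to1$ and $\sup_{X_n}\Delta^\varphi_n\to0$. Each $X_n$ is required to be defined by an $\cL_M$-formula or, in continuous logic, by an inequality on one (see \cite{HPS,AndGS}).
\end{enumerate}
\end{definition}

We use the following standard reformulation (compare \cite[Proposition 3.18]{CGH2}).

\begin{lemma}\label{lem:fim}
A measure $\mu$ as above is \fim\ over $M$ if and only if it is definable over $M$ and $\mu^{(n)}(\Delta^\varphi_n)\to0$ for every $\cL$-formula $\varphi(x,y)$.
\end{lemma}
\begin{proof}
Suppose $\mu$ is \fim. Then $X_n\neq\emptyset$ for large $n$, so $F^\varphi_\mu$ is a uniform limit of predicates $\frac1n\sum_{i<n}\varphi(a_i,y)$ over some small $A\supseteq M$. Since $S_y(A)\to S_y(M)$ is a quotient map, $F^\varphi_\mu$ is continuous. The $\Delta^\varphi_n$ are therefore $M$-predicates. They are uniformly bounded and tend to $0$ in probability, so their means tend to $0$.

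Conversely, choose positive reals $\epsilon_n\to0$ with $\mu^{(n)}(\Delta^\varphi_n)/\epsilon_n\to0$. By compactness, some $X_n$ of the required form lies between $\{\Delta^\varphi_n\leq\epsilon_n\}$ and $\{\Delta^\varphi_n<2\epsilon_n\}$. Markov's inequality gives $\mu^{(n)}(X_n)\to1$.
\end{proof}

We turn to $T^R$, which is not needed until Section \ref{sec:easy}. The model $M^\Omega$ is the completion of the space of simple functions $\Omega\to M$. Each $\cL$-formula $\varphi$ gives a formula $\Eb[\varphi]$ of $T^R$, interpreted on simple functions by integrating over $\Omega$. Let $M^c=\{\tilde m:m\in M\}$ be the set of constant functions, and let $\Cc\succ\cU^\Omega$ be a monster model of $T^R$.\footnote{As is customary, we omit the auxiliary sort of $[0,1]$-valued random variables. Unless $M$ is a single point, this sort lies in the definable closure of the main one.} The next fact is \cite[Theorem 3.32]{BYRV}, applied in part $(b)$ to $T$ with constants for $M$. For discrete $T$, see also \cite{BYKR}.

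\begin{fact}\label{fact:QE}
Let $x$ be a small tuple of variables.
\begin{enumerate}[$(a)$]
\item The numbers $\Eb[\varphi(a)]$, for $\cL$-formulas $\varphi(x)$, determine the type of $a\in\Cc^x$.
\item Each $a\in\Cc^x$ has a \textbf{law}, the measure $\law(a)\in\kM_x(M)$ given by $\varphi(x,m)\mapsto\Eb[\varphi(a,\tilde m)]$. Every measure in $\kM_x(M)$ is the law of some $a\in\Cc^x$.
\end{enumerate}
\end{fact}

Thus two tuples have the same law exactly when they have the same type over $M^c$. For an $M$-predicate $\theta$, we write $\Eb[\theta(a)]$ for $\law(a)(\theta)$. By uniform approximation, $\Eb[\theta]$ is an $M^c$-predicate of $T^R$.

If $\mu$ is definable over $M$, then \textbf{$r_\mu$} is the type in $x$ over $\Cc$ given by the conditions
\begin{equation}\label{eq:r}
\Eb[\varphi(x,b)]=\Eb[F^\varphi_\mu(b)]\qquad\text{for all $M$-predicates $\varphi(x,y)$ and all $b\in\Cc^y$.}
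\end{equation}
This construction is from \cite{BYT}, and we recall why it makes sense. To satisfy finitely many of the conditions approximately, we may assume by elementarity and density that $b$ is a simple function in $M^\Omega$. On the set where $b$ takes the value $m$, let $x$ be distributed according to a finitely supported measure on $M^x$ that approximates $\mu$ on the relevant predicates $\varphi(x,m)$. This is possible because realized types are dense in $S_x(M)$ and $\Omega$ is atomless. So the conditions are consistent. By Fact \ref{fact:QE}$(a)$, they determine a complete type, which is definable over $M^\Omega$.

\section{From self-averaging to \fim}\label{sec:SAtofim}

In this section, $\mu\in\kM_x(\cU)$ is Borel-definable over $M$. Call an $M$-predicate $\theta(x_{<k})$ \textbf{centered} if $\mu^{(k)}(\theta)=0$.

\begin{definition}\label{def:bracket}
Let $f(x)$ be a $\cU$-predicate and $r\in\R$. An \textbf{$r$-bracket} for $f$ consists of weights $t_0,\ldots,t_{k-1}\geq0$ with sum $1$ and a centered $M$-predicate $\theta(x_{<k})$ such that
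\begin{equation}\label{eq:bracket}
\sup_{x_{<k}}\Big(\sum_{i<k}t_if(x_i)-\theta(x_{<k})\Big)<r.
\end{equation}
\end{definition}

For example, let $\mu$ be the nonalgebraic type of a pure infinite set, and let $f(x)$ be $x=b$. Equal weights, together with the formula $\bigvee_{i<j<k}x_i=x_j$, form an $r$-bracket whenever $r>1/k$.

Two properties of brackets are immediate.
\begin{enumerate}[(B1)]
\item If $f$ has an $r$-bracket, then $\mu(f)<r$. (Integrate against $\mu^{(k)}$.)
\item Let $\varphi(x,y)$ be an $M$-predicate. The set of $\tp(b/M)$ for which a given pair $(\bar t,\theta)$ is an $r$-bracket for $\varphi(x,b)$ is open in $S_y(M)$. (The supremum in \eqref{eq:bracket} is an $M$-predicate in $b$.)
\end{enumerate}
Self-averaging is used only to prove the converse of (B1).

\begin{lemma}\label{lem:HB}
If $\mu$ is self-averaging over $M$ and $\mu(f)<r$, then $f$ has an $r$-bracket.
\end{lemma}
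\begin{proof}
Work in the Banach space of $\cU$-predicates in $\bfx$. Let $V$ be the linear subspace of centered $M$-predicates, each in finitely many of the $x_i$. Consider the convex sets
\[
O=\{g:\sup g<r\}\qquad\text{and}\qquad K=\operatorname{conv}\{f(x_i):i<\omega\}+V.
\]
An element of $O\cap K$ provides an $r$-bracket, so suppose that there is none. Since $O$ is open, the Hahn--Banach theorem gives a continuous linear functional $\lambda$ with $\lambda(g)<\lambda(h)$ for all $g\in O$ and $h\in K$.

The functional $\lambda$ is bounded above on $O$, and $O$ is closed under subtracting nonnegative predicates. Hence $\lambda$ is positive. It is nonzero, so after scaling it is a measure in $\kM_{\bfx}(\cU)$. It is bounded below on $K$, so it vanishes on $V$. This says that $\lambda\in\KM(\mu/M)$. Finally, $O$ contains every constant less than $r$, so $\lambda(f(x_i))\geq r>\mu(f)$ for all $i$. This contradicts self-averaging.
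\end{proof}

The first consequence was proved for discrete $T$, by another method, in \cite[Corollary 2.4]{CGH2}.

\begin{corollary}\label{cor:def}
If $\mu$ is self-averaging over $M$, then it is definable over $M$.
\end{corollary}
\begin{proof}
Fix an $M$-predicate $\varphi(x,y)$. By (B1) and Lemma \ref{lem:HB}, we have $F^\varphi_\mu(b)<r$ if and only if $\varphi(x,b)$ has an $r$-bracket. So $\{F^\varphi_\mu<r\}$ is open by (B2). The same applies to $-\varphi$, and therefore $F^\varphi_\mu$ is continuous.
\end{proof}

Next we need the weak law of large numbers. Given $\theta(x_{<k})$, write
\[
\theta_j=\theta(x_j,\ldots,x_{j+k-1})\qquad\text{and}\qquad A_n\theta=\frac1n\sum_{j<n}\theta_j.
\]

\begin{lemma}\label{lem:LLN}
If $\mu$ is definable over $M$ and $\theta(x_{<k})$ is centered, then $\mu^{(\omega)}(|A_n\theta|)\to0$.
\end{lemma}
\begin{proof}
Suppose $j\geq i+k$. When $\mu^{(\omega)}(\theta_i\theta_j)$ is computed by \eqref{eq:iter}, the variables of $\theta_j$ are integrated out first. They do not occur in $\theta_i$, so the result is $0$. Fewer than $2kn$ pairs $i,j<n$ satisfy $|i-j|<k$. Hence
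\[
\mu^{(\omega)}(|A_n\theta|)^2\leq\mu^{(\omega)}\big((A_n\theta)^2\big)\leq 2k\|\theta\|^2/n.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:SAtofim}
If $\mu$ is self-averaging over $M$, then it is \fim\ over $M$.
\end{theorem}
\begin{proof}
Fix an $\cL$-formula $\varphi(x,y)$ and $\epsilon>0$. By Corollary \ref{cor:def},
\[
\psi(x,y)=\varphi(x,y)-F^\varphi_\mu(y)
\]
is an $M$-predicate. For every $b$ we have $\mu(\psi(x,b))=0$, so Lemma \ref{lem:HB} gives $\epsilon$-brackets for $\psi(x,b)$ and $-\psi(x,b)$. By (B2) and compactness of $S_y(M)$, finitely many brackets suffice for all $b$ and both signs. Adding zero weights, we may assume that they have the same length $k$. Let $\Theta$ be the finite set of centered predicates that occur in them.

Given $b$ and a sign, there are thus weights $\bar t$ and some $\theta\in\Theta$ such that
\[
\pm\sum_{i<k}t_i\psi(x_{i+j},b)\leq\epsilon+\theta_j\qquad\text{for all $j<\omega$.}
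\]
Average these inequalities over $j<n$. For each $i<k$, the sums $\sum_{j<n}\psi(x_{i+j},b)$ and $\sum_{j<n}\psi(x_j,b)$ differ by at most $2k\|\psi\|$. Since the weights add up to $1$, we get
\[
\pm\frac1n\sum_{j<n}\psi(x_j,b)\leq\epsilon+\frac{2k\|\psi\|}{n}+A_n\theta.
\]
Taking the supremum over $b$ and the sign yields
\[
\Delta^\varphi_n\leq\epsilon+\frac{2k\|\psi\|}{n}+\sum_{\theta\in\Theta}|A_n\theta|.
\]
By Lemma \ref{lem:LLN}, $\limsup_n\mu^{(n)}(\Delta^\varphi_n)\leq\epsilon$. As $\epsilon$ was arbitrary, Lemma \ref{lem:fim} shows that $\mu$ is \fim\ over $M$.
\end{proof}

\begin{remark}
Covering a compact parameter space by finitely many brackets is a classical way to prove uniform laws of large numbers; see \cite[Section 19.2]{vdV}. Lemma \ref{lem:HB} is a relative of the Hahn--Banach description of the values that extensions of a Keisler measure can take (see \cite[Section 2]{AndGS}). The passage from a bound for all measures in a class to a uniform bound on averages has a counterpart in semi-uniform ergodic theorems \cite{StSt}. A variance computation like that of Lemma \ref{lem:LLN} occurs in \cite[Lemma 4.9]{CGH3}, where it serves to identify an extreme point.
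\end{remark}

\section{From \fim\ to generic stability of $r_\mu$, and on to self-averaging}\label{sec:easy}

Let $p$ be a global $M$-invariant type and let $C\supseteq M$ be small. A \emph{Morley sequence} in $p$ over $C$ is a sequence with $a_i\models p|_{Ca_{<i}}$ for all $i$. Any subsequence of a Morley sequence is a Morley sequence, and the type of a Morley sequence over $C$ depends only on its order type.

\begin{definition}
The type $p$ is \textbf{generically stable over $M$} if $\tp(a_i/\cU)\to p$ whenever $(a_i)_{i<\omega}$ is a Morley sequence in $p$ over $M$. The same definition applies in $T^R$, with $M^\Omega$ and $\Cc$ in place of $M$ and $\cU$.
\end{definition}

The arguments in this section are condensed from \cite{CGH2} and \cite[Lemma 4.3 and Proposition 4.4]{CGH3}.

\begin{lemma}\label{lem:law}
Let $\mu$ be definable over $M$. Every Morley sequence $(a_i)_{i<\omega}$ in $r_\mu$ over $M^\Omega$ has law $\mu^{(\omega)}|_M$.
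\end{lemma}
\begin{proof}
For an $M$-predicate $\theta(x_n;x_{<n})$, condition \eqref{eq:r} and induction on $n$ give
\[
\Eb[\theta(a_n;a_{<n})]=\Eb[F^\theta_\mu(a_{<n})]=\mu^{(n)}(F^\theta_\mu)=\mu^{(n+1)}(\theta).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fimtogs}
If $\mu$ is \fim\ over $M$, then $\mu$ is definable over $M$ and $r_\mu$ is generically stable over $M^\Omega$.
\end{theorem}
\begin{proof}
Definability is part of Lemma \ref{lem:fim}. Fix a Morley sequence $(a_i)_{i<\omega}$ in $r_\mu$ over $M^\Omega$, an $\cL$-formula $\varphi(x,y)$, and $b\in\Cc^y$. By Fact \ref{fact:QE}$(a)$ and \eqref{eq:r}, it suffices to show that the numbers $u_i=\Eb[\varphi(a_i,b)]-\Eb[F^\varphi_\mu(b)]$ tend to $0$. Integrate the inequality
\begin{equation}\label{eq:triv}
\Big|\frac1n\sum_{i<n}\varphi(x_i,y)-F^\varphi_\mu(y)\Big|\leq\Delta^\varphi_n(x_{<n})
\end{equation}
against $\law(a_{<n}b)$. By Lemmas \ref{lem:law} and \ref{lem:fim}, we obtain $|\frac1n\sum_{i<n}u_i|\leq\mu^{(n)}(\Delta^\varphi_n)\to0$. This applies equally to every subsequence of $(a_i)_{i<\omega}$. So for no $\epsilon>0$ can a subsequence of $(u_i)_{i<\omega}$ stay above $\epsilon$ or below $-\epsilon$, and thus $u_i\to0$.
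\end{proof}

\begin{theorem}\label{thm:gstoSA}
If $\mu$ is definable over $M$ and $r_\mu$ is generically stable over $M^\Omega$, then $\mu$ is self-averaging over $M$.
\end{theorem}
\begin{proof}
Fix $\lambda\in\KM(\mu/M)$, an $\cL$-formula $\varphi(x,y)$, and $b\in\cU^y$. Define $\sigma\in\kM_{\bfx y}(M)$ by $\sigma(\theta(\bfx,y))=\lambda(\theta(\bfx,b))$, and use Fact \ref{fact:QE}$(b)$ to find a tuple $\bfa c$ in $\Cc$ with law $\sigma$. Then $\bfa=(a_i)_{i<\omega}$ has law $\mu^{(\omega)}|_M$. By Lemma \ref{lem:law}, it has the same type over $M^c$ as a Morley sequence in $r_\mu$ over $M^\Omega$. After moving $\bfa c$ by an automorphism over $M^c$, we may assume that $\bfa$ is such a sequence. Generic stability and \eqref{eq:r} now give
\[
\lambda(\varphi(x_i,b))=\Eb[\varphi(a_i,c)]\longrightarrow\Eb[F^\varphi_\mu(c)]=\sigma(F^\varphi_\mu(y))=\mu(\varphi(x,b)).
\]
By linearity and density, the same convergence holds for all $\cU$-predicates.
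\end{proof}

Theorems \ref{thm:SAtofim}, \ref{thm:fimtogs}, and \ref{thm:gstoSA} together prove Theorem \ref{thm:main}.

\begin{remark}
Morley powers are sometimes defined with the variables in the opposite order. This has no effect on conditions $(i)$ and $(ii)$, and $(iii)$ remains equivalent to them. Indeed, Section \ref{sec:SAtofim} goes through with $\theta_i$ integrated before $\theta_j$ in Lemma \ref{lem:LLN}. For $(i)\Rightarrow(iii)$, set $y=b$ in \eqref{eq:triv} and integrate against $\lambda\in\KM(\mu/M)$, along an arbitrary subsequence of $\bfx$.
\end{remark}

\section{Morley products}\label{sec:MP}

Closure of generically stable types under Morley products was known for NIP theories \cite{HP}, NTP$_2$ theories \cite{CGH2}, and treeless theories \cite{KRS} before it was proved in general in \cite{CGH3}. We keep the overall plan of that proof, which passes through Lemma \ref{lem:MP} below. In \cite{CGH3}, the lemma is proved by an induction on degrees of inconsistency, with a family of auxiliary predicates. We replace this by choosing a path through an array.

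Two ingredients come from earlier work. An array with one parameter for each path appears in the stable \emph{ict}-patterns of \cite{CGH2}, and the idea of treating different subsequences of indices differently is in \cite{CGH3}. The latter paper also reports, without details, a proof for discrete theories based on stable \emph{ict}-patterns, which Caroline Terry obtained from an AI model. We have not seen that proof.

Write $\varphi^p$ for the value of a formula $\varphi$ at a type $p$. Recall that, for types $p$ and $q$ invariant over $C$, we have $ab\models(p\otimes q)|_C$ if and only if $b\models q|_C$ and $a\models p|_{Cb}$. The following is well known.

\begin{lemma}\label{lem:basic}
Let $p\in S_x(\cU)$ be generically stable over $M$, and let $C\supseteq M$ be small.
\begin{enumerate}[$(a)$]
\item If $\kappa>2^{\aleph_0}+|\cL|+|C|+|x|$ is a cardinal, then every Morley sequence $(a_\alpha)_{\alpha<\kappa}$ in $p$ over $M$ contains a realization of $p|_C$.
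\item If $q$ is $M$-invariant, $a\models p|_C$, and $b\models q|_{Ca}$, then $a\models p|_{Cb}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Given an $\cL_C$-formula $\varphi(x)$ and $\epsilon>0$, only finitely many $\alpha$ satisfy $|\varphi(a_\alpha)-\varphi^p|\geq\epsilon$, since otherwise some subsequence of length $\omega$ would fail to converge to $p$. So each formula excludes countably many $\alpha$, and there are fewer than $\kappa$ formulas.

$(b)$ Extend $a=a_0$ to a Morley sequence $(a_i)_{i<\omega}$ in $p$ over $C$. After moving the sequence over $Ca$, we may assume $b\models q|_{Ca_{<\omega}}$. By invariance of $q$, the sequence $\tp(a_i/Cb)$ is constant. Its limit is $p|_{Cb}$.
\end{proof}

\begin{lemma}[{\cite[Lemma 5.2]{CGH3}}]\label{lem:MP}
Let $p\in S_x(\cU)$ be generically stable over $M$, and suppose $\tp(b_i/\cU)\to q\in S_y(\cU)$. If $(a_i)_{i<\omega}$ is a Morley sequence in $p$ over $B=Mb_{<\omega}$, then $\tp(a_ib_i/\cU)\to p\otimes q$.
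\end{lemma}
\begin{proof}
Note that $q$, and hence $p\otimes q$, is $B$-invariant. Suppose the conclusion fails. Passing to a subsequence, we find an $\cL$-formula $\varphi(x,y,z)$, a tuple $c$, and $r\in\R$ with
\begin{equation}\label{eq:fail}
\varphi(a_i,b_i,c)\geq r>\varphi(x,y,c)^{p\otimes q}\qquad\text{for all $i<\omega$.}
\end{equation}
Fix a cardinal $\kappa>2^{\aleph_0}+|\cL|+|M|+|x|$. Enlarging $\cU$ if necessary, we may assume that $\kappa^{\aleph_0}$ is small. Partition $\omega$ into infinite sets $I_0,I_1,\ldots$, and let $(a_{i,\alpha})$ be a Morley sequence in $p$ over $B$ indexed lexicographically by $\omega\times\kappa$.

Given $s\colon\omega\to\kappa$, form the sequence whose $i$th term is $a_{i,s(n)}$, where $i\in I_n$. This is a Morley sequence in $p$ over $B$, so it has the same type over $B$ as $(a_i)_{i<\omega}$. Hence there is $c_s\equiv_Bc$ such that
\begin{equation}\label{eq:path}
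\varphi(a_{i,s(n)},b_i,c_s)\geq r\qquad\text{for all $n<\omega$ and $i\in I_n$.}
\end{equation}
Let $C$ consist of $B$ and all the $c_s$, and fix $b\models q|_C$.\medskip

\noindent\textit{Claim.} For each $n<\omega$, there is a Morley sequence $(e_{n,\alpha})_{\alpha<\kappa}$ in $p$ over $M$ such that $\varphi(e_{n,s(n)},b,c_s)\geq r$ for all $s\colon\omega\to\kappa$.

\noindent\textit{Proof.} The requirements on the sequence and on $b$ form a partial type over $C$. By compactness, the existence of such a sequence is a closed condition on $\tp(b/C)$. For $i\in I_n$, the tuple $b_i$ satisfies this condition, as witnessed by $(a_{i,\alpha})_{\alpha<\kappa}$ and \eqref{eq:path}. Since $I_n$ is infinite and $\tp(b_i/C)\to\tp(b/C)$, so does $b$.\hfill$\dashv$\medskip

By Lemma \ref{lem:basic}$(a)$, we can choose $s(0),s(1),\ldots$ in turn so that $d_n=e_{n,s(n)}$ realizes $p|_{Md_{<n}}$. Then $(d_n)_{n<\omega}$ is a Morley sequence in $p$ over $M$, and $\varphi(d_n,b,c_s)\geq r$ for all $n$. Generic stability gives $\varphi(x,b,c_s)^p\geq r$. As $c\equiv_Bc_s$ and $b\models q|_C$, we conclude that
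\[
\varphi(x,y,c)^{p\otimes q}=\varphi(x,y,c_s)^{p\otimes q}=\varphi(x,b,c_s)^p\geq r,
\]
contrary to \eqref{eq:fail}.
\end{proof}

\begin{theorem}\label{thm:MPtypes}
If $p\in S_x(\cU)$ and $q\in S_y(\cU)$ are generically stable over $M$, then so is $p\otimes q$.
\end{theorem}
\begin{proof}
Take a Morley sequence $(a_ib_i)_{i<\omega}$ in $p\otimes q$ over $M$. The $b_i$ form a Morley sequence in $q$, so $\tp(b_i/\cU)\to q$. Each $a_i$ realizes $p$ over $Ma_{<i}b_{\leq i}$. Applying Lemma \ref{lem:basic}$(b)$ to $b_{i+1},b_{i+2},\ldots$ in turn, we see that it realizes $p$ over $Ma_{<i}b_{<\omega}$. Now apply Lemma \ref{lem:MP}.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:MP}}}]
Let $\varphi(x,y,z)$ be an $M$-predicate, and put $G(y,z)=F^\varphi_\mu(y,z)$. By the definition of the Morley product, $F^\varphi_{\mu\otimes\nu}=F^G_\nu$. Hence $\mu\otimes\nu$ is definable over $M$. If $c\in\Cc^z$ and $ab\models(r_\mu\otimes r_\nu)|_{M^\Omega c}$, then two applications of \eqref{eq:r} give
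\[
\Eb[\varphi(a,b,c)]=\Eb[G(b,c)]=\Eb[F^\varphi_{\mu\otimes\nu}(c)].
\]
So $r_{\mu\otimes\nu}=r_\mu\otimes r_\nu$, as in \cite[Proposition 3.15]{CGH2}. By Theorem \ref{thm:MPtypes} for $T^R$, this type is generically stable over $M^\Omega$. Thus $\mu\otimes\nu$ satisfies condition $(ii)$ of Theorem \ref{thm:main}.
\end{proof}

\end{document}
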